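\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{expl}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Lower bounds for the simplicial volume of a product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Gromov's inequality $\|M\times N\|\geq\|M\|\,\|N\|$ is strict
whenever both factors have positive dimension and positive simplicial volume:
in dimensions $m$ and $n$ its right side can be multiplied by
$\sqrt{(m+1)(n+1)/(m+n+1)}$. If $M$ is hyperbolic and $m\geq 8$, it can be
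multiplied by $\frac1{270}(1+\frac mn)^{n/2}$ for every $N$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behaviour of simplicial volume under
Cartesian products. By a manifold we always mean a closed connected oriented
manifold of positive dimension. The \emph{simplicial volume} $\|M\|$ of a
manifold $M$ is the infimum of $\sum|c_i|$ over all real singular cycles
$\sum c_i\sigma_i$ that represent the fundamental class $[M]$. This invariant
was introduced by Gromov \cite{Gromov}. For a hyperbolic $m$-manifold,
$m\geq2$, the theorem of Gromov and Thurston \cite{Gromov,Thurston} states that
\begin{equation}\label{eq:GT}
\vol(M)=v_m\|M\|,
\end{equation}
where $v_m$ is the supremum of the volumes of geodesic simplices in $\Hy^m$.

Riemannian volume is multiplicative, but simplicial volume is not. A basic
problem is to find how small $\|M\times N\|$ can be in comparison with
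$\|M\|\,\|N\|$, and in particular whether these two numbers can be equal
without being zero. We show that they cannot.

In Section \ref{sec:simplex} we prove an inequality for two cocycles of
complementary degrees on one simplex. In Section \ref{sec:general} we deduce
from it a lower bound for all products (Theorem \ref{thm:main}). In Section
\ref{sec:hyp} we combine it with Hadamard's inequality and obtain an
asymptotically much larger bound when one factor is hyperbolic (Theorem
\ref{thm:hyp}).

Throughout the paper $M$ and $N$ have dimensions $m$ and $n$, and
$$d=m+n,\qquad K=d+1,\qquad
\kappa(m,n)=\sqrt{\frac{(m+1)(n+1)}{m+n+1}}=\sqrt{1+\frac{mn}{K}}.$$
If both simplicial volumes are positive, we put
$$R(M,N)=\frac{\|M\times N\|}{\|M\|\,\|N\|}.$$

The classical estimates come from two observations. The sup norm of a cup
product is at most the product of the sup norms, and the product of an
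$m$-simplex and an $n$-simplex can be triangulated with $\binom dm$ simplices.

\begin{thm}[Gromov \cite{Gromov}]\label{thm:gromov}
$$\|M\|\,\|N\|\leq\|M\times N\|\leq\binom{m+n}{m}\|M\|\,\|N\|.$$
\end{thm}

Better lower bounds are known when one factor is a surface. Bucher-Karlsson
\cite{BK} proved that $R(M,N)=\frac32$ for two hyperbolic surfaces, and Heuer
and L\"oh \cite{HL} extended this formula to arbitrary homology classes of
degree two. Bucher \cite{Bucher} obtained lower bounds for $m=2$ and all $n$;
for even $n$ her constant is $\frac{2(n+1)}{n+2}$. Her bounds also hold for
surface bundles, where they improve a theorem of Hoster and Kotschick
\cite{HK}. The idea of lowering the norm of a cup product by making it
symmetric in the vertices of a simplex is taken from \cite{BK,Bucher}. Those
papers use the explicit form of the orientation cocycle of the circle, whereas
our estimate uses only the cocycle identity.

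For $m,n\geq3$ we have found no general lower bound for $R(M,N)$ greater than
$1$ in the literature. Table \ref{table:bounds} compares the earlier bounds
with ours, rounded down. For $m=2$ the bounds of \cite{BK,Bucher} remain the
better ones.

\begin{table}[h]
\caption{Lower bounds for $R(M,N)$}
\label{table:bounds}
\centering
\begin{tabular}{|c|c|c|}
\hline
$(m,n)$ & earlier bound & $\kappa(m,n)$\\
\hline
$(2,2)$ & $3/2$, exact \cite{BK} & 1.34\\
$(2,4)$ & $5/3$ \cite{Bucher} & 1.46\\
$(3,3)$ & 1 \cite{Gromov} & 1.51\\
$(3,4)$ & 1 \cite{Gromov} & 1.58\\
$(4,4)$ & 1 \cite{Gromov} & 1.66\\
$(8,8)$ & 1 \cite{Gromov} & 2.18\\
\hline
\end{tabular}
\end{table}

Our results settle the question of equality and show that $R(M,N)$ tends to
infinity with $\min(m,n)$, uniformly over all pairs of manifolds. We do not
determine the infimum of $R(M,N)$ in given dimensions, and we do not improve
the upper bound in Theorem \ref{thm:gromov}.

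For background on simplicial volume and bounded cohomology we refer to the
book \cite{Frigerio}.

\section{Cocycles on a simplex}\label{sec:simplex}

Let $\Delta^k\subset\R^{k+1}$ be the standard simplex with vertices
$e_0,\ldots,e_k$. Its points are denoted by
$\lambda=(\lambda_0,\ldots,\lambda_k)$. An affine map $\Delta^l\to\Delta^k$
that sends vertices to vertices will be called a \emph{vertex map}. We write
$[i_0,\ldots,i_l]$ for the vertex map with $e_j\mapsto e_{i_j}$.

An \emph{$m$-cocycle on $\Delta^k$} is an alternating real function
$a(i_0,\ldots,i_m)$ of indices in $\{0,\ldots,k\}$ such that
$$\sum_{j=0}^{m+1}(-1)^j a(i_0,\ldots,\widehat{i_j},\ldots,i_{m+1})=0.$$
We use the norms
$$\|a\|_\infty=\max|a(i_0,\ldots,i_m)|,\qquad
|a|^2=\sum_{i_0<\ldots<i_m}a(i_0,\ldots,i_m)^2.$$
By Lemma \ref{lem:form} below there is exactly one $m$-form $\theta_a$ with
constant coefficients on $\Delta^k$ whose integral over each
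$[i_0,\ldots,i_m]$ equals $a(i_0,\ldots,i_m)$. It is the Whitney form of $a$
\cite{Whitney}.

\begin{thm}\label{thm:simplex}
Let $a$ be an $m$-cocycle and $b$ an $n$-cocycle on $\Delta^d$, where
$d=m+n$. Then
$$\left|\int_{\Delta^d}\theta_a\wedge\theta_b\right|\leq
\frac{|a|\,|b|}{\binom dm\sqrt K}.$$
\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{lem:form}
The form $\theta_a$ exists and is unique. For every vertex map
$\phi\colon\Delta^l\to\Delta^k$ we have $\phi^*\theta_a=\theta_{\phi^*a}$.
\end{lem}

\begin{proof}
The integral of a constant $m$-form $\theta$ over $[i_0,\ldots,i_m]$ is
\begin{equation}\label{eq:period}
\frac1{m!}\,\theta(e_{i_1}-e_{i_0},\ldots,e_{i_m}-e_{i_0}).
\end{equation}
The vectors $e_i-e_0$, $1\leq i\leq k$, form a basis of the tangent space of
$\Delta^k$. Hence there is exactly one $\theta$ for which \eqref{eq:period}
equals $a(i_0,\ldots,i_m)$ whenever $i_0=0$. By Stokes' theorem the numbers
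\eqref{eq:period} form a cocycle. The cocycle identity for
$(0,i_0,\ldots,i_m)$ shows that a cocycle is determined by its values on the
tuples starting with $0$. So this cocycle is $a$. The last statement follows
from uniqueness.
\end{proof}

We give $\Delta^d$ the Euclidean metric induced from $\R^K$. Forms carry the
usual Euclidean norm, for which the increasing wedge products of an
orthonormal basis are orthonormal.

\begin{lem}\label{lem:norm}
For an $m$-cocycle $a$ on $\Delta^d$ we have
$|\theta_a|=\dfrac{m!\,|a|}{\sqrt K}$.
\end{lem}

\begin{proof}
Extend $\theta_a$ to $\R^K$ by means of the orthogonal projection onto the
tangent space of $\Delta^d$. Let $u$ be the linear form
$\xi\mapsto\sum\xi_i$ on $\R^K$, and let $A=u\wedge\theta_a$. The form $u$
has norm $\sqrt K$ and its kernel is the tangent space. Therefore
$|A|=\sqrt K\,|\theta_a|$. On the other hand $u(e_i)=1$ and $u(e_i-e_j)=0$,
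so by \eqref{eq:period}
$$A(e_{i_0},\ldots,e_{i_m})
=A(e_{i_0},e_{i_1}-e_{i_0},\ldots,e_{i_m}-e_{i_0})
=m!\,a(i_0,\ldots,i_m).$$
Thus $|A|=m!\,|a|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simplex}]
The forms $\theta_a$ and $\theta_b$ have complementary degrees. In an
orthonormal basis the only coefficient of $\theta_a\wedge\theta_b$ is a signed
sum of products of complementary coefficients. By the Cauchy--Schwarz
inequality $|\theta_a\wedge\theta_b|\leq|\theta_a|\,|\theta_b|$. The volume
of $\Delta^d$ is $\sqrt K/d!$, and Lemma \ref{lem:norm} gives
$$\left|\int_{\Delta^d}\theta_a\wedge\theta_b\right|\leq
\frac{\sqrt K}{d!}\cdot\frac{m!\,|a|}{\sqrt K}\cdot\frac{n!\,|b|}{\sqrt K}
=\frac{|a|\,|b|}{\binom dm\sqrt K}.\qedhere$$
\end{proof}

\begin{cor}\label{cor:sup}
If in addition $\|a\|_\infty\leq1$ and $\|b\|_\infty\leq1$, then
$$\left|\int_{\Delta^d}\theta_a\wedge\theta_b\right|\leq\frac1{\kappa(m,n)}.$$
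\end{cor}

\begin{proof}
Counting faces we get
\begin{equation}\label{eq:faces}
|a|^2\leq\binom K{m+1}=\frac K{m+1}\binom dm,\qquad
|b|^2\leq\binom K{n+1}=\frac K{n+1}\binom dm.
\end{equation}
It remains to substitute these bounds into Theorem \ref{thm:simplex}.
\end{proof}

\section{Lower bounds for products of manifolds}

\subsection{The bound for arbitrary factors}\label{sec:general}

We represent cohomology classes by compatible forms on singular simplices, as
in simplicial de Rham theory (see \cite{Dupont}).

\begin{defn}
A \emph{system of degree $m$} on a space $X$ assigns a smooth closed $m$-form
$\eta_\sigma$ on $\Delta^k$ to each singular simplex
$\sigma\colon\Delta^k\to X$, $k\geq0$, so that
$\eta_{\sigma\circ\phi}=\phi^*\eta_\sigma$ for all vertex maps $\phi$.
\end{defn}

By Stokes' theorem $\sigma\mapsto\int_{\Delta^m}\eta_\sigma$ is then a
singular $m$-cocycle. If $X=M$, we denote its value on the fundamental class
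by $\eta[M]$. Let $p$ and $q$ be the projections of $M\times N$ onto its
factors.

\begin{prop}\label{prop:product}
Let $\eta$ and $\zeta$ be systems of degrees $m$ and $n$ on $M$ and $N$.
Suppose that
$$c(\sigma)=\int_{\Delta^d}\eta_{p\circ\sigma}\wedge\zeta_{q\circ\sigma}$$
satisfies $|c(\sigma)|\leq C$ for all singular $d$-simplices $\sigma$ of
$M\times N$. Then
$$C\,\|M\times N\|\geq\eta[M]\,\zeta[N].$$
\end{prop}

\begin{proof}
The forms $\eta_{p\circ\sigma}\wedge\zeta_{q\circ\sigma}$ make a system of
degree $d$, so $c$ is a cocycle. Take singular simplices
$\sigma\colon\Delta^m\to M$ and $\tau\colon\Delta^n\to N$. Their cross product
is the chain $\sum_s\varepsilon_s\,(\sigma\times\tau)\circ\iota_s$. Here the
affine maps $\iota_s\colon\Delta^d\to\Delta^m\times\Delta^n$ form the shuffle
triangulation, and $\varepsilon_s=\pm1$ are their orientation signs. Both
components of each $\iota_s$ are vertex maps. Hence the value of $c$ on this
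chain is
$$\int_{\Delta^m\times\Delta^n}\eta_\sigma\wedge\zeta_\tau
=\int_{\Delta^m}\eta_\sigma\cdot\int_{\Delta^n}\zeta_\tau,$$
where on the left the forms are pulled back from the factors. The cross
product of fundamental cycles is a fundamental cycle. So $c$ takes the value
$\eta[M]\,\zeta[N]$ on every fundamental cycle $\sum c_i\sigma_i$ of
$M\times N$. This value is at most $C\sum|c_i|$.
\end{proof}

The next proposition is Gromov's duality principle \cite{Gromov} written in
terms of systems.

\begin{prop}\label{prop:dual}
Every $n$-manifold $N$ has a system $\zeta$ of degree $n$ such that
$\zeta[N]=\|N\|$ and each $\zeta_\sigma$ equals $\theta_b$ for some
$n$-cocycle $b$ with $\|b\|_\infty\leq1$.
\end{prop}

\begin{proof}
Let $z$ be a fundamental cycle. The functional $tz+\partial y\mapsto t\|N\|$
has norm at most $1$ with respect to the $\ell^1$-norm of chains. By the
Hahn--Banach theorem it extends to a singular cochain $f$ with $|f|\leq1$ on
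all singular simplices. This cochain vanishes on boundaries, so it is a
cocycle. Replace $f$ by its alternation
$$\sigma\mapsto\frac1{(n+1)!}\sum_\pi\sgn(\pi)\,
f(\sigma\circ[\pi(0),\ldots,\pi(n)]),$$
where $\pi$ runs over the permutations of $\{0,\ldots,n\}$. Alternation is a
chain map chain homotopic to the identity (see, for instance,
\cite[Appendix B]{FM}). Therefore $f$ is still a cocycle with $|f|\leq1$ and
$f(z)=\|N\|$.

For $\sigma\colon\Delta^k\to N$ put
$b_\sigma(i_0,\ldots,i_n)=f(\sigma\circ[i_0,\ldots,i_n])$. This is an
$n$-cocycle on $\Delta^k$, and $b_{\sigma\circ\phi}=\phi^*b_\sigma$ for vertex
maps $\phi$. By Lemma \ref{lem:form} the forms $\zeta_\sigma=\theta_{b_\sigma}$
make a system. For $k=n$ the integral of $\zeta_\sigma$ is $f(\sigma)$, so
$\zeta[N]=\|N\|$.
\end{proof}

Apply Proposition \ref{prop:dual} to both $M$ and $N$. By Corollary
\ref{cor:sup} the resulting systems satisfy the hypothesis of Proposition
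\ref{prop:product} with $C=1/\kappa(m,n)$. This proves our main result.

\begin{thm}\label{thm:main}
For all manifolds $M$ and $N$ of dimensions $m$ and $n$
$$\|M\times N\|\geq\sqrt{\frac{(m+1)(n+1)}{m+n+1}}\;\|M\|\,\|N\|.$$
In particular $\|M\times N\|>\|M\|\,\|N\|$ whenever $\|M\|$ and $\|N\|$ are
positive.
\end{thm}

\begin{rem}
Equivalently, the quantity $\sqrt{\dim M+1}\,\|M\|$ is supermultiplicative.
The proof does not use that $M$ and $N$ are manifolds. It gives the same
inequality for the $\ell^1$-seminorm of the cross product of any two real
homology classes of positive degrees $m$ and $n$.
\end{rem}

\begin{expl}[Odd dimensions]
For odd $m$ the first bound in \eqref{eq:faces} can be improved. Up to signs,
the values of $a$ on the facets of an $(m+1)$-face are $m+2$ numbers in
$[-1,1]$ with sum zero. The sum of their squares is maximal at a vertex of the
polytope defined by these conditions. At a vertex at least $m+1$ of the numbers
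are $\pm1$. Since $m+1$ is even, the remaining number is an even integer, and
so it is zero. Averaging over all $(m+1)$-faces of $\Delta^d$ we get
$$|a|^2\leq\frac{m+1}{m+2}\binom K{m+1}=\frac K{m+2}\binom dm.$$
Thus for odd $m$ the factor $m+1$ in the numerator in Theorem \ref{thm:main}
can be replaced by $m+2$, and the same holds for odd $n$. For two
$3$-manifolds this gives
$$\|M\times N\|\geq\frac5{\sqrt7}\,\|M\|\,\|N\|,\qquad \frac5{\sqrt7}>1.88.$$
\end{expl}

\subsection{An asymptotic bound for a hyperbolic factor}\label{sec:hyp}

Now let $M$ be hyperbolic and let $\omega$ be the volume form of $\Hy^m$. We
construct a system on $M$ by barycentric straightening. This is a variant of
the construction of Lafont and Schmidt \cite{LS}, which is based on the
barycenter method of Besson, Courtois and Gallot \cite{BCG}.

For $x_0,\ldots,x_k\in\Hy^m$ put $\rho_i(x)=\log\cosh\dist(x,x_i)$ and
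$w_i=\nabla\rho_i$. The Hessian of $\cosh\dist(\cdot,x_i)$ is this function
times the metric. Hence
$$|w_i|=\tanh\dist(\cdot,x_i)<1,\qquad \nabla^2\rho_i=I-w_iw_i^T.$$
For $\lambda\in\Delta^k$ the function $\sum\lambda_i\rho_i$ is proper and has
the positive definite Hessian $I-H$, where
$$H=\sum_i\lambda_iw_iw_i^T.$$
So it has a unique minimum point $\beta(\lambda)$, and
$\beta\colon\Delta^k\to\Hy^m$ is smooth by the implicit function theorem.

For a singular simplex $\sigma$ of $M$ let the $x_i$ be the vertices of a lift
of $\sigma$, and put $\eta_\sigma=\beta^*\omega$. The construction of $\beta$
commutes with isometries and with vertex maps, so $\eta$ is a well-defined
system. Replacing each $\sigma$ by the projection of $\beta$ to $M$ is a chain
map. The geodesic homotopy between $\beta$ and the lift of $\sigma$ shows that
this map is chain homotopic to the identity. Therefore
\begin{equation}\label{eq:vol}
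\eta[M]=\vol(M).
\end{equation}

To estimate $\eta_\sigma$ for $k=d$ we need an inequality for determinants.

\begin{lem}\label{lem:det}
Let $m\geq8$, let $w_0,\ldots,w_d\in\R^m$ have norms less than $1$, and let
$\lambda$ be an interior point of $\Delta^d$. Put $G=\sum w_iw_i^T$,
$H=\sum\lambda_iw_iw_i^T$, and
$Q(\lambda)=\sum_{i\neq j}(\lambda_i\lambda_j)^{-1/2}$, where the last sum is
over ordered pairs. Then
$$\frac{\sqrt{\det G}}{\det(I-H)}\leq
16e\left(\frac Km\right)^{m/2}\frac{Q(\lambda)}{K^3}.$$
\end{lem}

\begin{proof}
We may assume that $\det G>0$ and that $\lambda_0$ is the smallest coordinate
of $\lambda$. Let $h_1\geq\ldots\geq h_m$ be the eigenvalues of $H$. Choose an
$(m-2)$-dimensional subspace $V$ orthogonal both to $w_0$ and to an eigenvector
for $h_1$. Let $s_i$ be the squared norm of the projection of $w_i$ onto $V$,
and let $s=\frac1K\sum s_i$. Then $s_0=0$, all $s_i<1$, and $0<s<1$.

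Write $G$ in an orthonormal basis whose last $m-2$ vectors span $V$. The last
$m-2$ diagonal entries have sum $Ks$, and the first two have sum at most
$K(1-s)$. By Hadamard's inequality and the inequality of arithmetic and
geometric means
\begin{equation}\label{eq:detG}
\det G\leq\left(\frac{K(1-s)}2\right)^2\left(\frac{Ks}{m-2}\right)^{m-2}.
\end{equation}

Since $\tr H<1$, we have $h_j\leq\frac12$ for $j\geq2$. On $[0,\frac12]$ the
inequality $1-h\geq4^{-h}$ holds by convexity. Consequently
$$\det(I-H)\geq\frac{1-h_1}4\geq\frac{\tr H-h_1}4
\geq\frac14\sum_i\lambda_is_i.$$
By H\"older's inequality
$$Ks=\sum_{i\geq1}(\lambda_is_i)^{1/3}\bigl(s_i\lambda_i^{-1/2}\bigr)^{2/3}
\leq\Bigl(\sum_i\lambda_is_i\Bigr)^{1/3}
\Bigl(\sum_{i\geq1}\lambda_i^{-1/2}\Bigr)^{2/3}.$$
We also have $\bigl(\sum_{i\geq1}\lambda_i^{-1/2}\bigr)^2\leq Q(\lambda)$,
because each diagonal term $\lambda_i^{-1}$ is at most
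$(\lambda_i\lambda_0)^{-1/2}$. Hence
$$\det(I-H)\geq\frac{(Ks)^3}{4Q(\lambda)}.$$
Together with \eqref{eq:detG} this gives
$$\frac{\sqrt{\det G}}{\det(I-H)}\leq
\frac{2K^{m/2}\,(1-s)\,s^{(m-8)/2}}{(m-2)^{(m-2)/2}}\cdot
\frac{Q(\lambda)}{K^3}.$$
Finally,
$$(1-s)\,s^{(m-8)/2}\leq\int_s^1t^{(m-8)/2}\,dt\leq\frac2{m-6}\leq\frac8m,
\qquad (m-2)^{-(m-2)/2}\leq e\,m^{1-m/2},$$
and the lemma follows.
\end{proof}

Let $m\geq8$, let $\zeta$ be the system on $N$ from Proposition
\ref{prop:dual}, and let $\sigma$ be a singular $d$-simplex of $M\times N$. Then
$\zeta_{q\circ\sigma}=\theta_b$ with $\|b\|_\infty\leq1$, and
$\eta_{p\circ\sigma}=\beta^*\omega$.

Fix an interior point $\lambda$ of $\Delta^d$. Evaluate the vectors $w_i$ at
$\beta(\lambda)$ and identify the tangent space there isometrically with
$\R^m$. Differentiating the equation $\sum\lambda_iw_i(\beta(\lambda))=0$ in
a tangent direction $\xi$ we get
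$$(I-H)\,d\beta_\lambda(\xi)=-\sum_i\xi_iw_i.$$
By \eqref{eq:period}, at the point $\lambda$ the form $\beta^*\omega$ thus
equals $\pm\,\theta_{a_\lambda}/\det(I-H)$, where $a_\lambda$ is the cocycle
$$a_\lambda(i_0,\ldots,i_m)=\frac1{m!}\det
\begin{pmatrix}1&\ldots&1\\ w_{i_0}&\ldots&w_{i_m}\end{pmatrix}.$$
Put $\bar w=\sum w_i$. By the Cauchy--Binet formula
$$m!^2\,|a_\lambda|^2=\det\begin{pmatrix}K&\bar w^T\\ \bar w&G\end{pmatrix}
=K\det\Bigl(G-\frac1K\bar w\bar w^T\Bigr)\leq K\det G.$$

The number $c(\sigma)$ from Proposition \ref{prop:product} is the mean value
over $\lambda\in\Delta^d$ of
$$\pm\frac1{\det(I-H)}\int_{\Delta^d}\theta_{a_\lambda}\wedge\theta_b.$$
By Theorem \ref{thm:simplex} and Lemma \ref{lem:det} the absolute value of this
expression is at most
$$\frac{|b|}{m!\binom dm}\cdot\frac{\sqrt{\det G}}{\det(I-H)}\leq
\frac{16e\,|b|}{m!\binom dm}\left(\frac Km\right)^{m/2}
\frac{Q(\lambda)}{K^3}.$$
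By Dirichlet's integral the mean value of $(\lambda_i\lambda_j)^{-1/2}$ for
$i\neq j$ is $\Gamma(K)\Gamma(\frac12)^2/\Gamma(K-1)=\pi(K-1)$. So the mean
value of $Q$ is less than $\pi K^3$. Using \eqref{eq:faces} for $b$ we arrive at
\begin{equation}\label{eq:c}
|c(\sigma)|\leq\frac{16\pi e}{m!}\sqrt{\frac K{n+1}}\,\binom dm^{-1/2}
\left(\frac Km\right)^{m/2}.
\end{equation}

In the Klein model hyperbolic volume is at least Euclidean volume. The regular
simplex inscribed in the unit ball therefore shows that
$$m!\,v_m\geq\sqrt{m+1}\left(1+\frac1m\right)^{m/2}\geq\sqrt{2(m+1)}.$$
Suppose that $\|N\|>0$. Proposition \ref{prop:product} together with
\eqref{eq:GT}, \eqref{eq:vol} and \eqref{eq:c} gives
$$R(M,N)\geq\frac{\sqrt2}{16\pi e}\,\kappa(m,n)
\left(\binom dm\Bigl(\frac mK\Bigr)^m\right)^{1/2}.$$

To simplify the right side we use the standard estimate
\cite[Ch.~10, Lemma 7]{MS}
$$\binom dm\geq\sqrt{\frac d{8mn}}\;\frac{d^d}{m^mn^n}.$$
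We also have $(d/K)^m\geq1/e$ and
$\kappa(m,n)^2=1+\frac{mn}{d+1}\geq\frac{mn}d$. Hence
$$\binom dm\Bigl(\frac mK\Bigr)^m\geq
\frac1{\sqrt8\,e\,\kappa(m,n)}\left(1+\frac mn\right)^n.$$
Since $\kappa(m,n)\geq1$ and $16\pi e^{3/2}\,2^{1/4}<270$, we obtain the
following bound, which is trivial when $\|N\|=0$.

\begin{thm}\label{thm:hyp}
Let $M$ be a hyperbolic manifold of dimension $m\geq8$ and let $N$ be any
manifold of dimension $n$. Then
$$\|M\times N\|\geq\frac1{270}\left(1+\frac mn\right)^{n/2}\|M\|\,\|N\|.$$
\end{thm}

For a fixed $N$ with $\|N\|>0$ the ratio $R(M,N)$ therefore grows at least as
a constant times $m^{n/2}$. For $n\geq m$ the gain over Theorem
\ref{thm:gromov} is exponential:
$$R(M,N)\geq\frac{(\sqrt2)^{\,m}}{270}.$$

\end{document}
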